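\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,microtype}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathbf G}
\newcommand{\hh}{\mathbf h}
\newcommand{\bB}{\overline B}
\newcommand{\pT}{\widehat\otimes_\pi}
\newcommand{\eO}{{}_\varepsilon O}
\newcommand{\tp}{{\mathrm{top}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\LA}{\longrightarrow}
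\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Unitary groups and Karoubi's Conjecture]
{Unitary groups of $\K$-rings\\ and the unstable form of Karoubi's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In positive degrees, Karoubi's Conjecture and its Hermitian analog concern
the infinite general linear group and the isometry group of the infinite
hyperbolic form. We prove them for matrices of every finite size and for
forms of every signature. In particular, the unitary group of a stable or
properly infinite $C^*$-algebra, real or complex, has as a discrete group
the integral homology of its topological classifying space. The proof rests
on a stability theorem valid for all Banach algebras with an
anti-involution and a bounded approximate identity. That theorem also
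yields Milnor's conjecture for the compact groups $O(n)$, $U(n)$ and
$Sp(n)$ in degrees less than $n$.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\K$ the algebra of compact operators on a separable
infinite-dimensional Hilbert space. Karoubi's Conjecture \cite{K79}
predicted that the comparison map
\[
K_n(A)\LA K_n^\tp(A)
\]
is bijective when $A$ is a completed tensor product of $\K$ with another
algebra. Over $\C$ it was settled by Suslin and Wodzicki \cite{SW} for
$C^*$-algebras and by Wodzicki \cite{Wo} for projective tensor products.
Karoubi and Wodzicki \cite{KW} settled the real case, together with the
analog in Hermitian $K$-theory. In other directions, Corti\~nas and Thom
\cite{CT} treated Fr\'echet algebras, Abadie and Corti\~nas \cite{AC}
studied smaller stabilizations, and Corti\~nas and Phillips \cite{CP}
replaced $\K$ by any properly infinite complex $C^*$-algebra.

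For $n>0$ these theorems are about two limit groups: $\GL_\infty$, and the
group $\eO$ of isometries of the infinite hyperbolic form. The algebra
behind them uses elementary and triangular matrices. It is therefore not
available for the unitary group of a $C^*$-algebra, which has no nontrivial
unipotent elements. We show here that one needs neither the limit nor the
hyperbolic form. Write $G^\delta$ for a topological group $G$ made discrete.
Our main result, Theorem~\ref{th:main}, contains the following statement.

\begin{quote}\itshape
Let $A$ be a stable or properly infinite $C^*$-algebra, or let $A=\K\pT B$,
where $B$ is a Banach algebra with a continuous anti-involution and a
bounded approximate identity. The scalars may be real or complex. If $G$ is
any of the groups
\[
\GL_n(A),\quad U_n(A),\quad U_{p,q}(A),\quad \eO_{n,n}(A)
\qquad(n\geq1,\ p+q\geq1),
\]
then $BG^\delta\to BG$ is acyclic. In particular,
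$H_*(G^\delta;\Z)\simeq H_*(BG;\Z)$.
\end{quote}

For instance, the abstract group of unitary operators on a complex Hilbert
space which differ from $1$ by a compact operator has cohomology ring
$\Z[c_1,c_2,\dots]$. Letting $n\to\infty$ for $\GL_n$ and $\eO_{n,n}$, one
recovers the comparison theorems of \cite{SW,Wo,KW,CP} for these algebras in
positive degrees. The proof does not use those theorems, nor the
Suslin--Wodzicki excision theorem, nor Bott periodicity. The closest earlier
results about the groups themselves that we know of are due to de la Harpe
and McDuff \cite{HM}, who proved that the full unitary group of a Hilbert
space is acyclic, and to de la Harpe and Skandalis \cite{HS}, who studied
the commutator subgroups.

\smallskip
We now describe the contents. Section~\ref{s:h} introduces the homology
$h_*(G)$ of the homotopy fiber of $BG^\delta\to BG$. In
Section~\ref{s:stab} we prove that $h_k$ of a unitary group does not change
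when an \emph{arbitrary} nonsingular form is added, once there are
$k(k+7)$ orthonormal vectors (Theorem~\ref{th:stab}). No stable rank
condition is imposed, and a bounded approximate identity suffices in place
of a unit. This gives a form of excision for unitary groups. In
Section~\ref{s:ample} we combine it with an Eilenberg swindle to prove the
main theorem, for a class of algebras which we call \emph{ample}.

Section~\ref{s:K} returns to $K$-theory. For every unital Banach algebra
with anti-involution, the fiber of the comparison map turns out to be the
same for definite and for hyperbolic forms (Theorem~\ref{th:fiber}). It
follows that the Hermitian comparison theorem of \cite{KW} extends to
definite forms over all $H$-unital Banach $\K$-rings, with any
anti-involution (Theorem~\ref{th:Kring}). In that generality our result is a
stable one and uses \cite{KW}. We have nothing to add in degrees $n\leq0$.

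In Section~\ref{s:Lie} we take $A=\R$, $\C$, $\HH$. Milnor \cite{Mi}
conjectured that $BG^\delta\to BG$ induces an isomorphism in homology with
finite coefficients for every Lie group $G$. Stably, this was proved for
general linear groups by Suslin \cite{Su} and for hyperbolic forms by
Karoubi \cite{K84}. We obtain it for $O(n)$, $U(n)$ and $Sp(n)$ in degrees
less than $n$ (Theorem~\ref{th:Lie}). To our knowledge, the case of these
compact groups was known only in low degrees. The nearest predecessor of
Theorem~\ref{th:stab} is the comparison of $O(n)$ with $O^1(1,n)$ by
B\"okstedt, Brun and Dupont \cite{BBD}. The use of small simplices goes back
to that paper and to \cite{Su}.

Two appendices supply proofs of the variants of Cohen's factorization
theorem and of Witt's extension theorem needed in Section~\ref{s:stab}.

\section{The fiber of $BG^\delta\to BG$}\label{s:h}

Complex algebras are regarded as real ones. A \emph{$*$-algebra} will mean a
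real Banach algebra with a continuous anti-involution. Homomorphisms are
bounded, units have norm $1$, and \emph{approximate identities are bounded
and two-sided}. Square roots of elements close to $1$ are defined by the
binomial series.

A topological group $G$ acts freely on its singular set by left
translations, and
\[
\bB G:=G\backslash\Sing G
\]
is a model for the homotopy fiber of $BG^\delta\to BG$. We put
\[
h_k(G):=H_k(\bB G;\Z)=H_k\bigl(S_*(G)_G\bigr),
\]
where $S_*$ denotes singular chains and the subscript denotes coinvariants.
One has $h_0(G)=\Z$. The map $BG^\delta\to BG$ is \emph{acyclic} if
$h_k(G)=0$ for all $k>0$. It then induces isomorphisms in homology and
cohomology for every local coefficient system on $BG$.

\smallskip
Let $A$ be a closed $*$-ideal in a unital $*$-algebra $R$; the case $A=R$ is
allowed. A \emph{Hermitian module} is a finitely generated projective right
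$R$-module $V$ with a nonsingular Hermitian form,
$\ip{xa,yb}=a^*\ip{x,y}b$. We write $\oplus$ for orthogonal sum, and
$\ip{\eta}$, $\eta=\pm1$, for $R$ with the form $\eta a^*b$. We norm $V$ by
realizing it as a direct summand of a free module. Then $VA$ consists of the
vectors with coordinates in $A$, and $\End V$ is a $*$-algebra. Put
\[
U(V):=\{g\in\End V\mid g^*g=gg^*=1,\ (g-1)V\subseteq VA\}.
\]
This is a Banach--Lie group. Its Lie algebra consists of the skew-adjoint
maps $V\to VA$. If $V=W\oplus N$, then $U(W)$ is the pointwise stabilizer of
$N$ in $U(V)$. It is a Lie subgroup, and its Lie algebra is the image of the
projector $\xi\mapsto p\xi p$, where $p$ is the projection onto $W$.

The groups $U_n(A):=U(\ip1^n)$ and
$U_{p,q}(A):=U(\ip1^p\oplus\ip{-1}^q)$ depend only on $A$. We set
\[
\bB U_\infty(A):=\bigcup_n\bB U_n(A),\qquad
\hh_k(A):=H_k\bigl(\bB U_\infty(A);\Z\bigr)=\varinjlim h_k(U_n(A)).
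\]

The other classical groups are of the form $U_n$ as well. For any Banach
algebra,
\begin{equation}\label{GL}
\GL_n(A)\simeq U_n(A\times A^\op),\qquad (a,b)^*=(b,a).
\end{equation}
If $\Phi$ is an invertible real $r\times r$ matrix, symmetric or
skew-symmetric, let $A^\Phi$ be $M_r(A)$ with the anti-involution
$x\mapsto\Phi^{-1}x^*\Phi$. Then $U_n(A^\Phi)$ is the isometry group of the
sum of $n$ copies of $\Phi$. This accounts for $U_{p,q}(A)$ and for the
groups $\eO_{n,n}(A)$, $\varepsilon=\pm1$, of Hermitian $K$-theory.

\begin{lemma}\label{l:fib}
Let $J\rightarrowtail B\twoheadrightarrow Q$ be an extension of
$*$-algebras with a bounded linear section. Then
\[
\bB U_\infty(J)\LA\bB U_\infty(B)\LA\bB U_\infty(Q)
\]
is a Kan fibration. If the extension is split by a $*$-homomorphism, then
the fibration has a section, and the fundamental group of its base acts on
$\hh_*(J)$ through conjugations by elements of $U_\infty(B)$.
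\end{lemma}

\begin{proof}
We may assume that the section $\sigma$ commutes with $*$. Then
$\exp\circ\,\sigma\circ\log$ is a section of $U_n(B)\to U_n(Q)$ near $1$,
so this homomorphism induces a Kan fibration of singular sets. Since
$\Sing G\to\bB G$ is a covering, and horns and simplices are simply
connected, any horn-filling problem for $\bB U_n(B)\to\bB U_n(Q)$ lifts to
one for the singular sets. The fiber over the unique vertex is
$\bB U_n(J)$. Now let $n\to\infty$.

In the split case $U_n(B)=U_n(J)\rtimes U_n(Q)$. Hence $\bB U_n(B)$ is the
quotient of $\bB U_n(J)\times\Sing U_n(Q)$ by $U_n(Q)$, acting by
conjugation on the first factor and by translation on the second.
\end{proof}

\section{The Stability Theorem}\label{s:stab}

In this section $A$ is assumed to have an approximate identity.

\begin{theorem}[Stability]\label{th:stab}
Let $W$ and $N$ be Hermitian modules. If $\ip1^m$ is an orthogonal summand
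of $W$ and $m\geq k(k+7)$, then
\[
h_k(U(W))\LA h_k(U(W\oplus N))
\]
is an isomorphism.
\end{theorem}

We have not tried to optimize the range. The inductive step is isolated in
the following proposition.

\begin{prop}\label{pr:step}
Let $k\geq1$, $d=k+2$, $\eta=\pm1$, and
\[
W=W_0\oplus\ip1^{d+1},\qquad V=W\oplus\ip\eta.
\]
Assume that
$h_q(U(W_0\oplus\ip1^r))\to h_q(U(W_0\oplus\ip1^{r+1}))$ is bijective for
all $q<k$ and $r\geq0$. Then $\iota\colon h_k(U(W))\to h_k(U(V))$ is
surjective, and it is injective on the image of $h_k(U(W_0))$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:stab}]
There is nothing to prove for $k=0$. Put $m_k=k(k+7)$, so that
$m_k=m_{k-1}+2(d+1)$, and assume the theorem in degrees less than $k$. Write
$W=W_0\oplus\ip1^{d+1}$, where $W_0$ has the summand $\ip1^{m_{k-1}+d+1}$.
The proposition applies with each $W_0\oplus\ip1^r$, $r\geq0$, in the role
of $W$. Hence $h_k(U(W_0))\to h_k(U(W))$ is surjective, and so $\iota$ is
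bijective. This proves the theorem for $N=\ip1^p\oplus\ip{-1}^q$.

Since $2$ is invertible, every $N$ has a complement $N'$ such that
$N\oplus N'$ is of that form. In the chain
\[
W\subseteq W\oplus N\subseteq W\oplus N\oplus N'
\subseteq W\oplus N\oplus N'\oplus N
\]
both composites of two consecutive inclusions induce isomorphisms on $h_k$.
Therefore each of the three inclusions does.
\end{proof}

The proof of the proposition occupies the next five subsections. Let $e$ be
the basis vector of $\ip\eta$, let $f_0,\dots,f_d$ be the basis of
$\ip1^{d+1}$, let $F$ be the span of $e,f_0,\dots,f_d$, and let $G=U(V)$.

The idea is as follows. If $g_0,\dots,g_p$ are the vertices of a small
simplex in $G$, the vectors $g_ie$ are close together, and we have no
control over the submodule they span. We tilt the $i$-th vector toward
$g_if_i$, by an amount which is large compared with the simplex. The tilted
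vectors form a nearly regular simplex, whose stabilizer is again a unitary
group. Such configurations are classified by their Gram matrices, and the
off-diagonal entries of these can be varied independently. This makes the
complex of orbits highly connected.

We shall choose, in this order, a neighborhood $\OO$ of $1$ in $G$ and
positive constants $\rho$, $\theta$, $\epsilon$. None of them depends on the
homology class under consideration.

\subsection*{Tubes}
The letters $I,J$ denote nonempty subsets of $\{0,\dots,d\}$. Let $P_I$ be
the span of $e$ and of the vectors $f_j-f_i$, $i,j\in I$. It is nonsingular,
and
\[
W_I:=P_I^\perp\simeq W_0\oplus\ip1^{d+2-|I|},\qquad
W\simeq W_I\oplus\ip1^{|I|-1}.
\]
Put $G_I=U(W_I)$. Then $G_{\{i\}}=U(W)$, and $G_I\subseteq G_J$ for
$J\subseteq I$. The subgroups $G_I$ and $U(P_I)$ commute. By hypothesis,
\begin{equation}\label{low}
h_q(G_I)\xrightarrow{\ \sim\ }h_q(U(W))\qquad(q<k).
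\end{equation}

The map $G\to G_I\backslash G$ is a locally trivial bundle over a Banach
manifold \cite[III, \S1.6]{Bo}. By a \emph{tube} around $G_I$ we mean the
preimage $T_I$ of an open ball about the base point over which the bundle is
trivial. The inclusion $S_*(G_I)\subseteq S_*(T_I)$ is a quasi-isomorphism
of complexes of free $\Z G_I$-modules, whence
\begin{equation}\label{tube}
H_*\bigl(S_*(T_I)_{G_I}\bigr)=h_*(G_I).
\end{equation}

We fix tubes $T_I$ and a symmetric path-connected neighborhood $\OO$ of $1$
such that
\begin{equation}\label{nest}
\OO\OO\subseteq T_I,\qquad\text{and}\qquad
T_I\subseteq uT_J\quad\text{for }J\subsetneq I,\ u\in\OO\cap U(P_I).
\end{equation}
To construct them, suppose that the $T_J$ with $|J|<r$ have been chosen.
Take a symmetric neighborhood $\OO_r$ of $1$ with $\OO_r\OO_r$ contained in
all of them, and choose $T_I\subseteq G_I\OO_r$ for $|I|=r$. At the end take
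$\OO\subseteq\OO_1\cap\dots\cap\OO_{d+2}$. For $u$ as in \eqref{nest} one has
$u^{-1}T_I\subseteq G_Iu^{-1}\OO_r\subseteq G_JT_J=T_J$, as required.

We record one consequence. Suppose that $u\in\OO$ commutes with a subgroup
$H\subseteq G_J$, and that $z$ is a cycle of $S_*(H)_H$. Right translation
along a path from $u^{-1}$ to $1$ in $\OO$ shows that
\begin{equation}\label{slide}
u^{-1}z=zu^{-1}\ \text{ is homologous to $z$ in }\ S_*(T_J)_{G_J}.
\end{equation}

\subsection*{Frames}
Given $t=t^*\in A$ with $\|t\|<1$, put
\[
s=(1-\eta t^2)^{1/2}\in1+A,\qquad x_i=es+f_it .
\]
Then $\ip{x_i,x_i}=\eta$ and $x_j-x_i=(f_j-f_i)t$. Let $M_I\subseteq F$ be
the submodule generated by the vectors $x_i$ and $f_j-f_i$, $i,j\in I$. As
$s$ is invertible, $M_I$ is free, with basis
\begin{equation}\label{basis}
x_{i_0},\quad f_i-f_{i_0}\qquad(i_0=\min I,\ \ i\in I\setminus\{i_0\}).
\end{equation}
Let $\beta_I$ be the basis of $P_I$ obtained from \eqref{basis} by replacing
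$x_{i_0}$ with $e$.

Call an $R$-linear map $\phi\colon M_I\to V$ \emph{almost standard} if all
the vectors
\[
\phi(x_i)-e,\qquad\phi(f_j-f_i)-(f_j-f_i)\qquad(i,j\in I)
\]
lie in $VA$ and have norm at most $\rho$. This property passes to
restrictions to $M_J$, $J\subseteq I$. By Lemma~\ref{l:Witt}(a), applied to
the finitely many families $\beta_J$, we can fix $\rho>0$, independently of
$t$, so that the following holds.
\begin{equation}\label{witt}
\parbox{0.82\textwidth}{\itshape Let $J\subseteq I$, and let $V'$ be one of
$P_I$, $F$, $V$. If $\phi,\psi\colon M_J\to V'$ are almost standard and
induce the same form on $M_J$, then $\phi=u\psi$ for some
$u\in\OO\cap U(V')$.}
\end{equation}

Let $\mathcal A_I$ be the set of Hermitian matrices $a=(a_{ij})_{i,j\in I}$
over $A$ with $a_{ii}=0$ and $\|a_{ij}\|\leq\theta$ for $i<j$. Each of them
defines a form on $M_I$,
\[
\ip{v,w}_a:=\ip{v,w}+\sum_{i,j\in I}\ip{v,f_i}\,a_{ij}\,\ip{f_j,w}.
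\]
Its restriction to $M_J$ is the form defined by the submatrix $a|J$. Assume
that $\|t\|\leq\theta$. The Gram matrix of \eqref{basis} for
$\ip{\ ,\ }_a$ is congruent modulo $A$ to the Gram matrix of $\beta_I$, and
tends to it as $\theta\to0$, uniformly in $t$ and $a$. By
Lemma~\ref{l:Witt}(b), we can thus fix $0<\theta<1$ so that, for all such
$t$ and $a$, one has $\|x_i-e\|\leq\rho/2$ and there is an almost standard
isometric \emph{isomorphism}
\[
\psi_a\colon\bigl(M_I,\ip{\ ,\ }_a\bigr)\xrightarrow{\ \sim\ }P_I.
\]
For $J\subsetneq I$, \eqref{witt} gives
\begin{equation}\label{face}
\psi_a|M_J=u\,\psi_{a|J}\qquad\text{for some }u\in\OO\cap U(P_I).
\end{equation}

\subsection*{A double complex}
For a given $t=t^*\in A$ with $\|t\|\leq\theta$, define
\[
Y_I:=\{(a,g\psi_a)\mid a\in\mathcal A_I,\ g\in G\},\qquad
Y_p:=\coprod_{|I|=p+1}Y_I.
\]
By \eqref{face}, restriction $(a,\phi)\mapsto(a|J,\phi|M_J)$ maps $Y_I$ to
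$Y_J$. Thus $Y$ is a semisimplicial $G$-set. The orbits in $Y_I$ are indexed
by $\mathcal A_I$, and the stabilizer of $(a,\psi_a)$ is exactly $G_I$.
Hence the open set
\[
T_y:=gT_I\subseteq G,\qquad y=(a,g\psi_a)\in Y_I,
\]
is well defined. By \eqref{nest} and \eqref{face}, $T_y\subseteq T_{y'}$
whenever $y'$ is a face of $y$. So the tensors $y\otimes\sigma$, with
$\sigma$ a singular simplex of $T_y$, span a $G$-invariant subcomplex of
$\Z[Y_*]\otimes S_*(G)$. Let $L$ be its complex of coinvariants:
\[
L_{pq}=\Bigl(\bigoplus_{y\in Y_p}S_q(T_y)\Bigr)_G
=\bigoplus_{|I|=p+1}\ \bigoplus_{a\in\mathcal A_I}S_q(T_I)_{G_I}.
\]
The augmentation of $\Z[Y_*]$ induces a chain map
$\pi\colon L\to S_*(G)_G$.

\begin{lemma}\label{l:mu}
There is a homomorphism $\mu\colon H_k(L)\to h_k(U(W))$ such that
$\iota\mu=\pi_*$. It sends the class of $(0,\psi_0)\otimes z$ to the class
of $z$, for $(0,\psi_0)\in Y_{\{i\}}$ and any $k$-cycle $z$ of
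$S_*(U(W))_{U(W)}$.
\end{lemma}

\begin{proof}
By \eqref{tube}, the filtration of $L$ by $p$ gives a spectral sequence with
\[
E^1_{pq}=\bigoplus_{|I|=p+1}\Z[\mathcal A_I]\otimes h_q(G_I).
\]
Let $z$ be a cycle of $S_*(G_I)_{G_I}$. With $u$ as in \eqref{face}, the
$J$-face of $(a,\psi_a)\otimes z$ equals
$(a|J,\psi_{a|J})\otimes u^{-1}z$. By \eqref{slide}, $d^1$ is therefore the
alternating sum of the maps induced by the restrictions
$\mathcal A_I\to\mathcal A_J$ and the inclusions $G_I\subseteq G_J$. By
\eqref{low}, the $q$-th row for $q<k$ is $C_*\otimes h_q(U(W))$, where
$C_p=\bigoplus_{|I|=p+1}\Z[\mathcal A_I]$.

We claim that $C_*$, augmented by a term $\Z$ for $I=\varnothing$, is exact
in degrees less than $d$. Let $D$ be the closed ball of radius $\theta$ in
$A$, and write $\Z[D]=\Z[0]\oplus D'$, where $D'$ is the kernel of the
augmentation. The group $\Z[\mathcal A_I]$ is a tensor product of copies of
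$\Z[D]$, one for each pair $i<j$ in $I$. Deleting $i$ applies the
augmentation to the factors that involve $i$. So the augmented complex is a
direct sum of subcomplexes, indexed by the sets $\Gamma$ of pairs at which
the summand $D'$ is taken. If $\Sigma$ is the union of the pairs in
$\Gamma$, the corresponding subcomplex is
\[
\bigoplus_{I\supseteq\Sigma}(D')^{\otimes\Gamma},
\]
where deleting $i$ is zero for $i\in\Sigma$ and the identity otherwise. If
some index lies outside $\Sigma$, adjoining it, with the usual sign, is a
contracting homotopy. Otherwise the subcomplex is concentrated in degree
$d$. This proves the claim.

Since $C_*$ is free, $E^2_{pq}=0$ for $q<k$ and $0<p<d=k+2$. Consequently,
\[
H_k(L)=E^2_{0k}=\operatorname{Coker}\Bigl(d^1\colon E^1_{1k}\LA
\bigoplus_{i=0}^dh_k(U(W))\Bigr).
\]
The sum of the $d+1$ components vanishes on the image of $d^1$ and defines
$\mu$. The equality $\iota\mu=\pi_*$ is clear on each summand.
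\end{proof}

\subsection*{Lifting small simplices}
The approximate identity enters at this point only.

\begin{lemma}\label{l:lift}
There exists $\epsilon>0$ with the following property. For any finite set
$S\subset G$ such that $\|g-1\|\leq\epsilon$ for $g\in S$, one can choose
$t$, and attach an element $y(\mathbf g)\in Y_I$ to each family
$\mathbf g=(g_i)_{i\in I}$ in $G$ with all $g_i^{-1}g_j\in S$, so that:
\begin{enumerate}
\item[(a)] $\mathbf g\mapsto y(\mathbf g)$ commutes with left translations
and with faces;
\item[(b)] $g_{i_0}\OO\subseteq T_{y(\mathbf g)}$, where $i_0=\min I$;
\item[(c)] if all $g_i\in U(W_0)$, then $y(\mathbf g)$ equals
$y_I:=(0,\,M_I\hookrightarrow V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subset A$ consist of the coordinates of the vectors $(g-1)e$ and of
the elements $\ip{v,(g-1)v'}$, where $g\in S$ and
$v,v'\in\{e,f_0,\dots,f_d\}$. Lemma~\ref{l:Cohen}, applied to $X$ and
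$\theta$, provides invertible self-adjoint elements $t_m\in R$ converging to
an element $t\in A$. This is our $t$. Form $s_m$, $x_i^m$ and $M_I^m$ with
$t_m$ in place of $t$. The module $M_I^m$ is free on the vectors
\[
\xi_i^m:=x_i^mt_m^{-1}=e\,t_m^{-1}s_m+f_i\qquad(i\in I),
\]
and $\ip{f_j,\xi_i^m}=\delta_{ij}$. For $g\in S$ one has
\begin{align*}
(g-1)\xi_j^m&=\bigl((g-1)e\bigr)t_m^{-1}s_m+(g-1)f_j,\\
\ip{\xi_i^m,(g-1)\xi_j^m}
&=s_mt_m^{-1}\ip{e,(g-1)e}t_m^{-1}s_m+s_mt_m^{-1}\ip{e,(g-1)f_j}\\
&\qquad+\ip{f_i,(g-1)e}t_m^{-1}s_m+\ip{f_i,(g-1)f_j}.
\end{align*}
By the choice of the $t_m$, both expressions converge as $m\to\infty$. The
limits lie in $VA$ and $A$ respectively, and have norm at most $C\epsilon$.
Here $C$ depends only on $V$, $\theta$ and the bound of the approximate
identity, and \emph{not} on $S$.

Define $\phi^m\colon M_I^m\to V$ by $\phi^m(\xi_i^m)=g_i\xi_i^m$, and put
\[
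a_{ij}^m:=\ip{g_i\xi_i^m,g_j\xi_j^m}-\ip{\xi_i^m,\xi_j^m}
=\ip{\xi_i^m,(g_i^{-1}g_j-1)\xi_j^m}.
\]
The matrix $a^m$ is Hermitian with zero diagonal, and $\phi^m$ is isometric
for the form $\ip{\ ,\ }_{a^m}$. Since $f_j-f_i=\xi_j^m-\xi_i^m$,
\[
\phi^m(x_i^m)=g_ix_i^m,\qquad
\phi^m(f_j-f_i)=g_i\bigl(f_j-f_i+(g_i^{-1}g_j-1)\xi_j^m\bigr).
\]
These vectors converge, as do the matrices $a^m$. Their inner products, and
the linear relations expressing them through the images of the basis
\eqref{basis}, pass to the limit. We obtain $a=\lim a^m$ and an isometric
map $\phi\colon(M_I,\ip{\ ,\ }_a)\to V$ with
\[
\phi(x_i)=g_ix_i,\qquad\phi(f_j-f_i)=\lim_m\phi^m(f_j-f_i).
\]

Recall that $\|x_i-e\|\leq\rho/2$. The above estimates show that if
$\epsilon$ is small enough, independently of $S$, then $a\in\mathcal A_I$
and $g_{i_0}^{-1}\phi$ is almost standard. By \eqref{witt},
$\phi=g_{i_0}u\psi_a$ with $u\in\OO$. Thus $y(\mathbf g):=(a,\phi)$ belongs
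to $Y_I$, and
\[
T_{y(\mathbf g)}=g_{i_0}uT_I\supseteq g_{i_0}u\,\OO\OO\supseteq g_{i_0}\OO.
\]
This is (b). Properties (a) and (c) are read off from the formulas for $a$
and $\phi$.
\end{proof}

\subsection*{Proof of Proposition \ref{pr:step}}
Call a singular simplex $\sigma$ of $G$ \emph{small} if, for all points
$v,v'$ of its domain, $\sigma(v)^{-1}\sigma(v')$ lies in $\OO$ and within
$\epsilon$ of $1$. A \emph{colored} simplex is a pair $(I,\sigma)$ with
$\dim\sigma=|I|-1$. We label its vertices by the elements of $I$ in
increasing order, and faces inherit their labels. In degrees at most $d$,
barycentric subdivision is a natural chain map from singular chains to
colored chains: the barycenter of a face is labeled by the dimension of that
face. Subdivision is naturally chain homotopic to the identity, so it does
not change classes in the groups $h_*$.

Let $c$ be a chain of $S_*(G)_G$ of degree $k$ or $k+1$. Subdivide it until
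all its simplices are small, and then once more to color them. Call the
result $c'$. Let $S$ consist of $1$ and of all quotients $g_i^{-1}g_j$ of
two vertices of a simplex of $c'$. Choose $t$ by Lemma~\ref{l:lift} and form
$L$. On the complex spanned by the small colored simplices whose vertex
quotients lie in $S$, consider the Alexander--Whitney map
\[
\Lambda(I,\sigma):=\sum_{p=0}^ry\bigl(\sigma|[0,\dots,p]\bigr)\otimes
\sigma|[p,\dots,r]\qquad(r=\dim\sigma),
\]
where $y$ is evaluated on the labeled vertices. By (a), it is an equivariant
chain map. By (b) and smallness, the image of $\sigma$ lies in $T_y$ for
each $y$ that occurs. Hence $\Lambda$ induces a chain map from the
coinvariants to $L$, and $\pi\Lambda$ simply forgets the labels.

If $c$ is a $k$-cycle, then
$[c]=\pi_*[\Lambda c']=\iota\mu[\Lambda c']$. So $\iota$ is surjective.

Next, put $H=U(W_0)$. Let $z$ be a $k$-cycle of $S_*(H)_H$ such that
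$z=\partial c$ in $S_*(G)_G$. Then $z'=\partial c'$ is the corresponding
subdivision of $z$, and $\Lambda z'=\partial\Lambda c'$. The elements $y_I$
are fixed by $H$ and form a copy of the standard $d$-simplex $\Delta$ in
$Y$. By (b) and (c), $H\subseteq T_{y_I}$, and $\Lambda z'$ is the image of
the Alexander--Whitney cycle of $z'$ under the chain map
\[
\Z[\Delta_*]\otimes S_*(H)_H\LA L,\qquad
I\otimes\sigma\longmapsto y_I\otimes\sigma .
\]
Since $\Delta$ is contractible, $\Lambda z'$ is homologous to
$y_{\{0\}}\otimes z$. By \eqref{witt}, $y_{\{0\}}=(0,u\psi_0)$ with
$u\in\OO\cap U(F)$, and $u$ commutes with $H$. By \eqref{slide},
$\Lambda z'$ is then homologous to $(0,\psi_0)\otimes z$. So the image of
$[z]$ in $h_k(U(W))$ equals $\mu[\Lambda z']=0$.\qed

\medskip
The following consequence will serve as our substitute for excision.

\begin{cor}\label{c:exc}
Conjugation by elements of $U_\infty(R)$ acts trivially on $\hh_*(A)$. If
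$u\in R$ and $u^*u=1$, then the endomorphism $\Ad u\colon a\mapsto uau^*$ of
$A$ induces the identity on $\hh_*(A)$.
\end{cor}

\begin{proof}
An element of $U_n(R)$ commutes with the subgroup $1_n\oplus U_m(A)$ of
$U_{n+m}(A)$. For large $m$, that subgroup carries all of
$h_k(U_{n+m}(A))$, by Theorem~\ref{th:stab}. This proves the first
assertion. For the second, put
$\hat u=\left(\begin{smallmatrix}u&1-uu^*\\0&u^*\end{smallmatrix}\right)
\otimes1_n\in U_{2n}(R)$. Then
$\hat u(g\oplus1_n)\hat u^*=(\Ad u)(g)\oplus1_n$ for $g\in U_n(A)$.
\end{proof}

\section{Unitary groups of ample algebras}\label{s:ample}

Suppose that $R$ contains elements $u_0,u_1,u_2$ with
$u_i^*u_j=\delta_{ij}$. Let $\Omega$ be the set of finite words in the
letters $0,1$, including the empty word $\varnothing$. For
$w=w_1\cdots w_l$ put
\[
v_w:=u_{w_1}\cdots u_{w_l}u_2 .
\]
Then $v_w^*v_{w'}=\delta_{ww'}$. We say that a $*$-algebra $A$ is
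\emph{ample} if it has an approximate identity and is a closed $*$-ideal in
such an $R$, in such a way that, for some constant $C$,
\begin{equation}\label{ample}
\Bigl\|\sum_{w\in X}v_wav_w^*\Bigr\|\leq C\|a\|
\qquad(a\in A,\ X\subset\Omega\text{ finite}).
\end{equation}
A Banach algebra without anti-involution is called ample if the same holds
with the $u_i^*$ replaced by some elements $u_i'$ satisfying
$u_i'u_j=\delta_{ij}$. In that case $A\times A^\op$ is an ample $*$-algebra,
as one sees from the elements $(u_i,u_i')$ of $R\times R^\op$.

A real or complex $C^*$-algebra is ample as soon as its multiplier algebra
contains two isometries with orthogonal ranges. Indeed, it then contains
three, and the map in \eqref{ample} is a $*$-homomorphism, hence a
contraction. This covers all stable $C^*$-algebras and all unital properly
infinite ones, such as the Calkin and Cuntz algebras, together with their
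tensor products with other $C^*$-algebras.

If $A$ is ample, so is $A^\Phi$. So is $B\pT A$ for any $*$-algebra $B$ with
an approximate identity: it is an ideal in $R\ltimes(B\pT A)$, where $R$ acts
on the second factor, and \eqref{ample} persists with the same constant. In
particular, $\K_\R\pT B$ is ample, and the same argument works without
anti-involutions. For complex $B$ this algebra is isomorphic to the
projective tensor product of $\K_\C$ and $B$ over $\C$. Further ample
algebras are $\K(\ell^p)$ and $\B(\ell^p)/\K(\ell^p)$ for $1<p<\infty$. Here
the $u_i$ come from three injections of the index set into itself with
disjoint images, and the sums in \eqref{ample} are block diagonal.

\smallskip
We shall prove by induction on $k$ that $\hh_k$ vanishes on all ample
$*$-algebras. The first nonvanishing degree has the following exactness
property.

\begin{lemma}\label{l:exact}
Let $k\geq1$. In the situation of Lemma~\ref{l:fib}, assume that
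$\hh_j(J)=0$ for $0<j<k$. Then $\hh_k(B)\to\hh_k(Q)$ is surjective. If,
moreover, the extension is split by a $*$-homomorphism and $J$ has an
approximate identity, then
\[
0\LA\hh_k(J)\LA\hh_k(B)\LA\hh_k(Q)\LA0
\]
is exact.
\end{lemma}

\begin{proof}
The Serre spectral sequence yields an exact sequence
\[
\hh_{k+1}(B)\to\hh_{k+1}(Q)\to\hh_k(J)_{\pi_1}\to\hh_k(B)\to\hh_k(Q)\to0,
\]
where $\pi_1$ is the fundamental group of the base. In the split case the
first arrow is surjective. The action of $\pi_1$ is trivial by
Lemma~\ref{l:fib} and Corollary~\ref{c:exc}, applied to the ideal $J$ in the
unitalization of $B$.
\end{proof}

The next statement is a homotopy invariance theorem of the kind discovered
by Higson \cite{Hi}, building on work of Kasparov and Cuntz. For versions
based on subdividing the interval and on sequence ideals, see
\cite[Chapter 3]{CMR} and \cite{AC}. We give a direct proof in the form we
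need. Function algebras are real and carry the trivial anti-involution.

\begin{prop}\label{pr:htpy}
Let $k\geq1$, and assume that $\hh_j$ vanishes on ample $*$-algebras for
$0<j<k$. For an ample $*$-algebra $A$, put $E(B)=\hh_k(B\pT A)$. Then
evaluation at $0$ and evaluation at $1$ induce the same map
$E(C[0,1])\to E(\R)=\hh_k(A)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:exact}, $E$ is split exact on $*$-algebras with an
approximate identity. In particular, it preserves finite products.

Let $J=c_0(\Omega)$. A finitely supported function on $\Omega$ of norm at
most $1$ is a difference of two convex combinations of characteristic
functions. So, by \eqref{ample},
\[
\Sigma\colon J\pT A\LA A,\qquad
x\otimes a\longmapsto\sum_wx(w)\,v_wav_w^*,
\]
is a bounded $*$-homomorphism. Define $j\colon\R\to J$ and
$j_0,j_1\colon J\to J$ by $j(1)=\delta_\varnothing$ and
$j_i(\delta_w)=\delta_{iw}$. After tensoring with $A$, one has
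$\Sigma j=\Ad u_2$ and $\Sigma j_i=(\Ad u_i)\Sigma$. By
Corollary~\ref{c:exc},
\[
\Sigma_*j_*=\mathrm{id},\qquad\Sigma_*j_{0*}=\Sigma_*j_{1*}=\Sigma_*.
\]
Define also $p(x)=x(\varnothing)$ and $(p_ix)(w)=x(iw)$. Then $(p,p_0,p_1)$
is an isomorphism $J\simeq\R\times J\times J$, with inverse $j+j_0+j_1$.
Thus $j_*p_*+j_{0*}p_{0*}+j_{1*}p_{1*}$ is the identity of $E(J)$, and
\begin{equation}\label{swindle}
\Sigma_*\zeta=p_*\zeta+\Sigma_*(p_{0*}\zeta+p_{1*}\zeta)
\qquad(\zeta\in E(J)).
\end{equation}

Let $\Delta_\varnothing=[0,1]$, and let $\Delta_{0w}$ and $\Delta_{1w}$ be
the left and right halves of $\Delta_w$. For $b\in C[0,1]$, let
$b_l,b_m,b_r\in\ell^\infty(\Omega)$ record the values of $b$ at the left
endpoint, the midpoint and the right endpoint of each $\Delta_w$. By uniform
continuity, they are congruent modulo $J$. The algebra
\[
D:=\{(b,x)\in C[0,1]\times\ell^\infty(\Omega)\mid x-b_l\in J\}
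\]
is an extension of $C[0,1]$ by $J$ with three splittings,
\[
l(b)=(b,b_l),\qquad m(b)=(b,b_m),\qquad r(b)=(b,b_r).
\]
The maps $p_i$ extend to endomorphisms $(b,x)\mapsto(b,p_ix)$ of $D$, and
$p$ extends to $(b,x)\mapsto x(\varnothing)$. They satisfy
\[
p_0l=l,\qquad p_0r=m=p_1l,\qquad p_1r=r,\qquad
pl=\mathrm{ev}_0,\qquad pr=\mathrm{ev}_1.
\]
For $\xi\in E(C[0,1])$, the element $\zeta=r_*\xi-l_*\xi$ lies in the
subgroup $E(J)$ of $E(D)$, and
\[
p_{0*}\zeta+p_{1*}\zeta=(m_*\xi-l_*\xi)+(r_*\xi-m_*\xi)=\zeta.
\]
Now \eqref{swindle} gives
$0=p_*\zeta=\mathrm{ev}_{1*}\xi-\mathrm{ev}_{0*}\xi$.
\end{proof}

We can now prove the unstable form of Karoubi's Conjecture.

\begin{theorem}\label{th:main}
Let $A$ be an ample $*$-algebra, real or complex. The map
\[
BG^\delta\LA BG
\]
is acyclic for $G=U_n(A)$, $U_{p,q}(A)$ and $\eO_{n,n}(A)$, for all $n\geq1$
and $p+q\geq1$. It is acyclic for $G=\GL_n(A)$, $n\geq1$, for every ample
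Banach algebra $A$.
\end{theorem}

\begin{proof}
Let $k\geq1$, and assume that $\hh_j$ vanishes on ample $*$-algebras for
$0<j<k$. Evaluation at $1$ gives a linearly split extension of ample
$*$-algebras
\[
C_0(0,1)\pT A\rightarrowtail C_0(0,1]\pT A\twoheadrightarrow A.
\]
By Lemma~\ref{l:exact}, $\hh_k(C_0(0,1]\pT A)\to\hh_k(A)$ is surjective. By
Proposition~\ref{pr:htpy}, this map is also induced by evaluation at $0$,
which is the zero homomorphism. So $\hh_k(A)=0$. By induction, this holds
for all $k\geq1$.

The elements $v_w$ form an infinite orthonormal family in the Hermitian
module $\ip1$. Hence $\ip1^n$, for $n\geq1$, has $\ip1^m$ as an orthogonal
summand for every $m$. By Theorem~\ref{th:stab},
\[
h_k(U_n(A))\simeq\hh_k(A)=0\qquad(k,n\geq1).
\]
The remaining groups are obtained by replacing $A$ with $A^\Phi$ or with
$A\times A^\op$.
\end{proof}

By a theorem of Palais \cite{Pa} and polar decomposition, $U_1(\K_\C)$ and
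$U_1(\K_\R)$ have the homotopy types of the infinite unitary and orthogonal
groups.

\begin{cor}
The discrete group of unitary operators in $1+\K_\C$ has the integral
homology and cohomology of $BU$. The discrete group of orthogonal operators
in $1+\K_\R$ has those of $BO$.\qed
\end{cor}

\begin{remark}
Neither the approximate identity nor the bound \eqref{ample} can be
omitted. If $A$ is $\K$ with the zero product, viewed as an ideal in
$\B(H)\ltimes A$, then \eqref{ample} holds, but $\GL_1(A)$ is a nonzero
vector group and $h_1\neq0$.

Next let $A$ be the $\ell^1$-completion of the unital algebra defined by the
relations $u_i^*u_j=\delta_{ij}$, with respect to its basis of monomials
$u_\alpha u_\beta^*$. It has the bounded trace
$\tau(u_\alpha u_\beta^*)=\delta_{\alpha\beta}$. Integration of
$\tau(g^{-1}dg)$ along paths maps $h_1(\GL_1(A))$ onto $\R$.
\end{remark}

\section{$K$-theory of definite forms}\label{s:K}

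Let $\GG$ be one of the stable groups $\GL_\infty$, $U_\infty$, or
$\eO=\bigcup_n\eO_{n,n}$, and let $R$ be a unital $*$-algebra. By the group
completion theorem, the commutator subgroup of $\GG(R)$ is perfect and the
plus construction $B\GG(R)^{\delta+}$ is an $H$-space \cite[IV.4]{We}. Since
$\pi_1B\GG(R)$ is abelian, there is a natural map
\begin{equation}\label{comp}
B\GG(R)^{\delta+}\LA B\GG(R).
\end{equation}
On $\pi_n$, $n\geq1$, it induces the comparison map of algebraic $K$-theory
if $\GG=\GL_\infty$, and that of Hermitian $K$-theory if $\GG=\eO$. For
$\GG=U_\infty$ we denote it by
\[
K_n^{\mathrm{def}}(R)\LA K_n^{\mathrm{def},\tp}(R).
\]
For an arbitrary $*$-algebra $A$, we define all these groups as the kernels
of the split surjections induced by $\tilde A=\R\ltimes A\to\R$, as in
\cite[Section 6]{KW}.

The homotopy fiber $\F\GG(R)$ of \eqref{comp} is connected. It is nilpotent,
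being the fiber of a map from a nilpotent space \cite[II.2]{HMR}. The map
\begin{equation}\label{BF}
\bB\GG(R)\LA\F\GG(R)
\end{equation}
is a pullback of the plus construction, so it is a homology equivalence. A
map of nilpotent spaces is a weak equivalence exactly when it is a homology
equivalence. Comparing the homotopy sequences of \eqref{comp} for $\tilde A$
and $\R$, we obtain the following criterion.
\begin{equation}\label{crit}
\parbox{0.82\textwidth}{\itshape The comparison maps attached to $\GG$ and
$A$ are bijective for all $n\geq1$ if and only if
$\bB\GG(\tilde A)\to\bB\GG(\R)$ is a homology equivalence.}
\end{equation}

By Lemma~\ref{l:fib}, the fiber of the last map is $\bB\GG(A)$. So
Theorem~\ref{th:main} implies that, for ample algebras, the comparison maps
of all three theories are bijective in positive degrees. No anti-involution
is needed in the case of $\GL_\infty$.

For general algebras, the definite and the hyperbolic theory are related as
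follows.

\begin{theorem}\label{th:fiber}
For every unital $*$-algebra $R$, the inclusions
$U_n(R)\subset U_{n,n}(R)\simeq{}_1O_{n,n}(R)$ induce a homology equivalence
$\bB U_\infty(R)\to\bB\,{}_1O(R)$ and a weak equivalence
\[
\F U_\infty(R)\xrightarrow{\ \sim\ }\F\,{}_1O(R).
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:stab} with $A=R$, $W=\ip1^n$ and $N=\ip{-1}^n$. Then
let $n\to\infty$ and use \eqref{BF}.
\end{proof}

We recall two results of Karoubi and Wodzicki. First, $K_n(A)\simeq
K_n^\tp(A)$ for all $n$ if $A$ is a real or complex Banach $\K$-ring, in the
sense of \cite[Section 3]{KW}, which is $H$-unital over $\Q$
\cite[Theorems 3.3 and 4.5]{KW}. Second, if $K_n(A)\simeq K_n^\tp(A)$ for
all $n\geq1$, then the Hermitian comparison maps of $A$ are bijective for
all $n\geq1$, for any anti-involution \cite[Theorem 8.1]{KW}.

\begin{theorem}\label{th:Kring}
Let $A$ be a Banach algebra such that $K_n(A)\to K_n^\tp(A)$ is bijective
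for all $n\geq1$, for example a Banach $\K$-ring which is $H$-unital over
$\Q$. Then, for every continuous anti-involution on $A$,
\[
K_n^{\mathrm{def}}(A)\xrightarrow{\ \sim\ }K_n^{\mathrm{def},\tp}(A)
\qquad(n\geq1).
\]
If $A$ has an approximate identity, then moreover $h_k(U_n(A))=0$ for
$k\geq1$ and $n\geq k(k+7)$.
\end{theorem}

\begin{proof}
By the second result just recalled, the condition in \eqref{crit} holds for
$\GG={}_1O$. By Theorem~\ref{th:fiber}, applied to $\tilde A$ and to $\R$,
it holds for $\GG=U_\infty$. This proves the first assertion, and shows that
$\hh_*(\tilde A)\simeq\hh_*(\R)$. If $A$ has an approximate identity,
Lemma~\ref{l:exact} and induction on $k$ give $\hh_k(A)=0$ for $k\geq1$. It
remains to apply Theorem~\ref{th:stab}.
\end{proof}

\section{The compact groups $O(n)$, $U(n)$ and $Sp(n)$}\label{s:Lie}

Let $D$ be $\R$, $\C$ or $\HH$ with its standard conjugation, so that
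$U_n(D)$ is $O(n)$, $U(n)$ or $Sp(n)$. We shall use three known theorems.
\begin{enumerate}
\item[(i)] (Suslin \cite{Su}; see \cite[VI.3]{We} for all three algebras.)
The map $K_n(D;\Z/m)\to K_n^\tp(D;\Z/m)$ is bijective for $n\geq1$ and
$m\geq2$.
\item[(ii)] (Karoubi \cite{K80}; see \cite[Theorem 5.1]{KW}.) Let
${}_\varepsilon\mathbf V$ and ${}_\varepsilon\mathbf U$ be the homotopy
fibers of the forgetful map ${}_\varepsilon\mathbf{KQ}\to\mathbf K$ and of
the hyperbolic map $\mathbf K\to{}_\varepsilon\mathbf{KQ}$ between the
Hermitian and the algebraic $K$-theory spectra. Then
${}_\varepsilon\mathbf V$ is equivalent to the loop spectrum of
${}_{-\varepsilon}\mathbf U$. The same holds in the topological theory,
compatibly with the comparison maps.
\item[(iii)] (Sah \cite{Sa}.) The map
$H_k(U_n(D)^\delta;\Z)\to H_k(U_{n+1}(D)^\delta;\Z)$ is bijective for $k<n$.
\end{enumerate}

\begin{theorem}\label{th:Lie}
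Let $m\geq2$. The map
\[
H_k(BG^\delta;\Z/m)\LA H_k(BG;\Z/m)
\]
is bijective for $G=O(n)$, $U(n)$, $Sp(n)$ when $k<n$. It is bijective for
$G=O(p,q)$, $U(p,q)$, $Sp(p,q)$ when $k(k+7)\leq\max(p,q)$.
\end{theorem}

\begin{proof}
We first recall Karoubi's argument for the hyperbolic groups, cf.\
\cite{K84} and \cite[Section 7]{KW}. Let $\mathsf k_n$,
$\mathsf q_n^\varepsilon$, $\mathsf u_n^\varepsilon$,
$\mathsf v_n^\varepsilon$ be the homotopy groups of the fibers of the
comparison maps for the spectra $\mathbf K$, ${}_\varepsilon\mathbf{KQ}$,
${}_\varepsilon\mathbf U$, ${}_\varepsilon\mathbf V$ of $D$. There are exact
sequences
\begin{gather}
\mathsf q_{n+1}^\varepsilon\to\mathsf k_{n+1}\to\mathsf v_n^\varepsilon\to
\mathsf q_n^\varepsilon\to\mathsf k_n,\label{seqV}\\
\mathsf u_{n+1}^\varepsilon\to\mathsf k_{n+1}\to\mathsf q_{n+1}^\varepsilon
\to\mathsf u_n^\varepsilon\to\mathsf k_n,\label{seqU}
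\end{gather}
and $\mathsf v_n^\varepsilon\simeq\mathsf u_{n+1}^{-\varepsilon}$ by (ii).
The comparison maps for $\mathbf K$ and ${}_\varepsilon\mathbf{KQ}$ are
bijective in degree $0$ and surjective in degree $1$, so
$\mathsf k_0=\mathsf q_0^\varepsilon=0$. By (i), $\mathsf k_n$ is a
$\Q$-vector space for $n\geq1$. So is
$\mathsf q_1^\varepsilon=\varinjlim h_1(\eO_{n,n}(D))$. Indeed, for a Lie
group $G$, the group $h_1(G)$ is the abelianization of the universal cover
of the identity component, which is a real vector space.

Let $n\geq1$, and suppose that $\mathsf q_{n-1}^\pm$ and $\mathsf q_n^\pm$
are $\Q$-vector spaces. By \eqref{seqV}, so are the groups
$\mathsf v_{n-1}^\pm\simeq\mathsf u_n^\mp$. By \eqref{seqU}, the groups
$\mathsf q_{n+1}^\pm$ are then divisible. Now \eqref{seqV} shows that
$\mathsf v_n^\pm\simeq\mathsf u_{n+1}^\mp$ are $\Q$-vector spaces, and
\eqref{seqU} shows the same for $\mathsf q_{n+1}^\pm$.

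Thus all the homotopy groups of the nilpotent space $\F\,{}_1O(D)$ are
$\Q$-vector spaces, and hence so are its reduced integral homology groups.
By Theorem~\ref{th:fiber}, $\hh_k(D)$ is a $\Q$-vector space for every
$k\geq1$. So $\bB U_\infty(D)$ has the mod $m$ homology of a point, and
\[
H_*(BU_\infty(D)^\delta;\Z/m)\simeq H_*(BU_\infty(D);\Z/m).
\]
The first assertion follows from (iii), since $BU_n(D)\to BU_\infty(D)$ is
$n$-connected.

For the second, we may assume $p\geq q$. By Theorem~\ref{th:stab},
$h_j(U_{p,q}(D))\simeq\hh_j(D)$ for $j\leq k$. Hence the reduced mod $m$
homology of $\bB U_{p,q}(D)$ vanishes in degrees at most $k$, and the Serre
spectral sequence finishes the proof.
\end{proof}

\appendix

\section{Approximate identities and division}

The following lemma is a self-adjoint, two-sided variant of Cohen's
factorization theorem \cite{Co}. The construction is Cohen's.

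\begin{lemma}\label{l:Cohen}
Let $A$ be a closed $*$-ideal with an approximate identity in a unital
$*$-algebra $R$. There is a constant $M\geq1$ with the following property.
For any finite set $X\subset A$ and any $\theta>0$, there are invertible
self-adjoint elements $t_m\in R$ with $\|t_m\|\leq\theta$, converging to an
element of $A$, such that for $x\in X$ the limits
\[
\lim t_m^{-1}x,\qquad\lim xt_m^{-1},\qquad\lim t_m^{-1}xt_m^{-1}
\]
exist. With $\kappa=M/\theta$, their norms are at most $2\kappa\|x\|$,
$2\kappa\|x\|$ and $2\kappa^2\|x\|$.
\end{lemma}

\begin{proof}
Averaging an approximate identity with its adjoint gives a self-adjoint one,
$(e_\lambda)$, with $\|e_\lambda\|\leq M$ for some $M\geq1$. After rescaling
the $t_m$, we may assume $\theta=M$. Put $\gamma=1/(2M+2)$ and $t_0=1$.

Suppose that $t_m=(1-\gamma)^m+b_m$, with $b_m=b_m^*\in A$, has been
constructed and is invertible. Consider
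\[
t(\lambda):=t_m-\gamma(1-\gamma)^m(1-e_\lambda)
=w_\lambda t_m+\gamma(1-e_\lambda)b_m,
\qquad w_\lambda:=1-\gamma(1-e_\lambda).
\]
One has $\|w_\lambda^{-1}\|\leq2$ and $(1-e_\lambda)b_m\to0$. Hence
$t(\lambda)$ is eventually invertible, its inverse is eventually bounded,
and $t(\lambda)^{-1}-t_m^{-1}w_\lambda^{-1}\to0$. For $x\in A$ one has
$w_\lambda^{-1}x-x=\gamma w_\lambda^{-1}(1-e_\lambda)x\to0$. Therefore
$t(\lambda)^{-1}x\to t_m^{-1}x$. Taking adjoints gives
$xt(\lambda)^{-1}\to xt_m^{-1}$, and boundedness then gives
$t(\lambda)^{-1}xt(\lambda)^{-1}\to t_m^{-1}xt_m^{-1}$.

Set $t_{m+1}=t(\lambda)$, with $\lambda$ so large that each of the three
expressions changes by at most $2^{-m-1}\|x\|$ for every $x\in X$. The
required limits exist and have norm at most $2\|x\|$. Each $t_m$ is a convex
combination of $1$ and of elements $e_\lambda$, so $\|t_m\|\leq M$. Finally,
$b_{m+1}-b_m=\gamma(1-\gamma)^me_\lambda$, so $t_m$ converges to an element
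of $A$.
\end{proof}

\section{A local form of Witt's theorem}

The following is a standard perturbation argument. We identify a family of
$r$ vectors in a Hermitian module $V$ with a map $\phi\colon R^r\to V$. Its
Gram matrix is $\phi^*\phi$. We write $\phi\equiv\psi$ if $\phi-\psi$ takes
values in $VA$.

\begin{lemma}\label{l:Witt}
Let $\beta\colon R^r\to V$ have an invertible Gram matrix $h_0$.
\begin{enumerate}
\item[(a)] For every neighborhood $\OO$ of $1$ in $U(V)$ there is $\rho>0$
with the following property. If $\phi\equiv\psi\equiv\beta$, if $\phi$ and
$\psi$ are within $\rho$ of $\beta$, and if $\phi^*\phi=\psi^*\psi$, then
$\phi=u\psi$ for some $u\in\OO$.
\item[(b)] If $h\in h_0+M_r(A)$ is Hermitian and close enough to $h_0$, then
$\psi=\beta(h_0^{-1}h)^{1/2}$ has Gram matrix $h$ and the same image as
$\beta$. Moreover $\psi\equiv\beta$, and $\psi\to\beta$ as $h\to h_0$.
\end{enumerate}
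\end{lemma}

\begin{proof}
(a) For small $\rho$ the common Gram matrix $h$ is invertible. Then
$p=\phi h^{-1}\phi^*$ and $q=\psi h^{-1}\psi^*$ are self-adjoint
idempotents. Put
\[
w:=\phi h^{-1}\psi^*+(1-p)(1-q).
\]
One has $w\psi=\phi$ and $w^*\phi=\psi$, so $w^*w\psi=\psi$. If $\phi=\psi$,
then $w=1$. It follows that $w\equiv1$, and that $w\to1$ uniformly as
$\rho\to0$. Thus $u=w(w^*w)^{-1/2}$ lies in $\OO$ for small $\rho$, and
$u\psi=\phi$.

(b) The matrix $c=(h_0^{-1}h)^{1/2}\in1+M_r(A)$ is invertible, and
$c^*=(hh_0^{-1})^{1/2}=h_0ch_0^{-1}$. Hence
$\psi^*\psi=c^*h_0c=h_0c^2=h$. The remaining assertions are clear.
\end{proof}

\end{document}
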